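\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ncps}{(\mathcal{A},\varphi)}
\newcommand{\bstar}{\mathbin{\framebox[8pt]{$\star$}}}
\newcommand{\Zeta}{\mathit{Zeta}}
\newcommand{\Moeb}{\mathit{Moeb}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\bf Proof}\ }
\newcommand{\QED}{\ {\bf QED}}

\begin{document}

\title{\bf $R$-diagonal pairs and the Leibniz rule --\\
a short proof of the absorption theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Nica and Speicher \cite{NS} introduced $R$-diagonal pairs in order to
treat Haar unitaries and circular elements together. These are the pairs
of non-commutative random variables whose $R$-transform looks like
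\[
[R(\mu_{a_1,a_2})](z_1,z_2)\ =\ f(z_1z_2)+f(z_2z_1) \tag{I}
\]
for a series $f$ of one variable. Their main theorem says that, in a
tracial space, if $(a_1,a_2)$ is such a pair and $\{p_1,p_2\}$ is free
from $\{a_1,a_2\}$, then $(a_1p_1,p_2a_2)$ is such a pair too, with $f$
replaced by $f\bstar R(\mu_{p_1p_2})$.

The purpose of this note is to give a simpler proof. Consider a
derivation $\delta$, with values in the tensor square, such that
\[
\delta(a_1)=1\otimes a_1,\qquad \delta(a_2)=-a_2\otimes 1,\qquad
\delta(p_1)=\delta(p_2)=0. \tag{II}
\]
We show that $(a_1,a_2)$ is $R$-diagonal exactly when
$(\varphi\otimes\varphi)\circ\delta$ vanishes on the polynomials in
$a_1,a_2$. By the definition of freeness, the vanishing persists when
$p_1,p_2$ are adjoined. Finally, the Leibniz rule gives
\[
\delta(a_1p_1)=1\otimes a_1p_1,\qquad
\delta(p_2a_2)=-p_2a_2\otimes 1, \tag{III}
\]
so the new pair passes the same test as the old one.

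The proof that $(a_1p_1,p_2a_2)$ is $R$-diagonal uses nothing beyond the
definitions of freeness and of free cumulants. In particular it needs
neither the vanishing of mixed cumulants, nor a formula for cumulants of
products, nor any complement or lattice operation on partitions.

Section 1 states the results and compares the argument with earlier
ones. Section 2 records three immediate consequences of the
moment-cumulant formula. The criterion for $R$-diagonality is proved in
Section 3 and the absorption theorem in Section 4. The new series is
computed in Section 5.

\section*{1. Presentation of the results}

\noindent{\bf 1.1 Basic definitions}\
A {\em non-commutative probability space} $\ncps$ consists of a unital
complex algebra and a linear functional on it with $\varphi(1)=1$. It is
{\em tracial} if $\varphi(xy)=\varphi(yx)$ for all $x,y\in\A$. No
involution or positivity is assumed.

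Given unital subalgebras $\A_1,\A_2$, we call $c_1\cdots c_m$ ($m\geq1$)
a {\em reduced product} if the factors are taken alternately from $\A_1$
and $\A_2$, starting with either one, and $\varphi(c_k)=0$ for all $k$.
The subalgebras are {\em free} if $\varphi$ vanishes on all reduced
products. Two subsets are free if they generate free unital subalgebras.

Let $NC(n)$ be the set of non-crossing partitions of $\{1,\ldots,n\}$,
and $1_n$ the partition with one block. The {\em free cumulants}
$\kappa_n$ of \cite{S1} are defined recursively by the moment-cumulant
formula
\[
\varphi(y_1\cdots y_n)\ =\ \sum_{\pi\in NC(n)}\kappa_\pi(y_1,\ldots,y_n).
\tag{1.1}
\]
Here $\kappa_\pi(y_1,\ldots,y_n)$ is the product of the numbers
$\kappa_s(y_{v_1},\ldots,y_{v_s})$ over the blocks $\{v_1<\cdots<v_s\}$
of $\pi$. The $R$-transform $R(\mu_{x_1,x_2})$ is the series in which
$z_{i_1}\cdots z_{i_n}$ has coefficient
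$\kappa_n(x_{i_1},\ldots,x_{i_n})$. For a single element we put
\[
R(\mu_a)=\sum_{n\geq1}\kappa_n(a,\ldots,a)z^n,\qquad
M(\mu_a)=\sum_{n\geq1}\varphi(a^n)z^n.
\]

\head{1.2 Definition (\cite{NS})}
Call a string {\em alternating} if it is $(1,2,\ldots,1,2)$ or
$(2,1,\ldots,2,1)$; its length is then even. A pair $(x_1,x_2)$ is
{\em $R$-diagonal} if $\kappa_n(x_{i_1},\ldots,x_{i_n})=0$ for every
string $(i_1,\ldots,i_n)\in\{1,2\}^n$ which is not alternating, and if,
for each $k$, the two alternating strings of length $2k$ give the same
cumulant $\alpha_k$. Its {\em determining series} is
$f(z)=\sum_{k\geq1}\alpha_kz^k$.

\head{1.3 Theorem (\cite{NS}, Theorem 1.5)}
{\em Let $\ncps$ be tracial. Suppose that $(a_1,a_2)$ is an $R$-diagonal
pair in $\A$, and that $\{p_1,p_2\}\subseteq\A$ is free from
$\{a_1,a_2\}$. Then the pair $(a_1p_1,p_2a_2)$ is $R$-diagonal.}

\head{1.4 The operation $\bstar$}
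For $f=\sum_{n\geq1}f_nz^n$ and $g=\sum_{n\geq1}g_nz^n$, the series
$f\bstar g$ has coefficients
\[
(f\bstar g)_n\ =\ \sum_{\pi\in NC(n)}\ \prod_{V\in\pi}f_{|V|}
\prod_{W\in K(\pi)}g_{|W|}, \tag{1.2}
\]
where $K(\pi)$ is the Kreweras complement of $\pi$. This operation is
associative and commutative, with unit $z$, and the series
$\Zeta=\sum_{n\geq1}z^n$ has an inverse, denoted $\Moeb$. It describes
multiplicative free convolution:
\[
R(\mu_{ab})\ =\ R(\mu_a)\bstar R(\mu_b)\qquad\mbox{for $a,b$ free.}
\tag{1.3}
\]
For these standard facts see \cite{NS2} or \cite[Lectures 14 and
17]{Book}. They are the only results that we quote, and they play no
role in the proof of Theorem 1.3.

\head{1.5 Corollary (\cite{NS}, Corollary 1.8)}
{\em In Theorem 1.3, let $f$ be the determining series of $(a_1,a_2)$
and $g$ that of $(a_1p_1,p_2a_2)$. Then $g=f\bstar R(\mu_{p_1p_2})$.}

\bigskip

Our proof rests on the following criterion, in which an empty product is
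read as $1$.

\head{1.6 Proposition}
{\em Let $\ncps$ be tracial. A pair $(x_1,x_2)$ in $\A$ is $R$-diagonal
if and only if, for every $n\geq1$ and $i_1,\ldots,i_n\in\{1,2\}$,}
\[
\sum_{k:\,i_k=1}\varphi(x_{i_1}\cdots x_{i_{k-1}})\,
\varphi(x_{i_k}\cdots x_{i_n})\ =\
\sum_{k:\,i_k=2}\varphi(x_{i_1}\cdots x_{i_k})\,
\varphi(x_{i_{k+1}}\cdots x_{i_n}). \tag{1.4}
\]

In words: cutting a monomial before each $x_1$ gives the same total as
cutting it after each $x_2$.

\head{1.7 Example}
Let $u$ be a Haar unitary and $(x_1,x_2)=(u,u^{-1})$. View the string as
a walk on $\Z$ which starts at $0$, with $1$ a step up and $2$ a step
down. If the walk does not end at $0$, both sides of (1.4) vanish. If it
does, the left side counts the steps from $0$ to $1$ and the right side
counts the steps from $1$ to $0$, and these numbers agree. So
$(u,u^{-1})$ is $R$-diagonal.

\head{1.8 Relation to earlier work}
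The proof in \cite{NS} compares two patterns of inserting the $p$'s
among the $a$'s, by means of specially built complementation maps on
$NC(n)$. The simplest proof known to us is that of Krawczyk and Speicher
\cite[Section 3]{KS}, also given in \cite[Lecture 15]{Book} and
\cite[Theorem 9.7]{S2}. It is written for pairs $(a,a^*)$ and relies on
two theorems: the vanishing of mixed cumulants of free variables, and
the formula for cumulants with products as arguments. It then excludes,
by cases, the partitions of $2n$ points which connect all the products.
Another route goes through the characterizations of $R$-diagonality due
to Nica, Shlyakhtenko and Speicher \cite{NSS}, extended in \cite{SS,BD}.
One of these is invariance under multiplication by a free Haar unitary.
It makes absorption transparent, but its equivalence with Definition 1.2
then has to be proved. These later papers do not require a trace; we
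keep the tracial hypothesis of \cite{NS}.

In the argument below, partitions are used only to prove Proposition
1.6, which concerns one pair and involves no freeness. Freeness is used
only in Lemma 4.1, which involves no partitions.

The use of derivations comes from Voiculescu. He characterized freeness
by the vanishing of $\varphi\otimes\varphi$ on the range of his
liberation derivation \cite{V6}, and Lemma 4.1 is an algebraic version
of his observation that conjugate variables do not change when a free
algebra is adjoined \cite{V5}. For a pair $(ub_1,b_2u^{-1})$, with $u$ a
Haar unitary free from $\{b_1,b_2\}$, Equation (1.4) is an instance of
the known Schwinger--Dyson equation for $u$ (see \cite{V6,CGM}); this is
what suggests (II). Condition (3.1) below resembles the description of
freeness by the first and last arguments of Boolean cumulants, for which
see Lehner and Szpojankowski \cite{LS}. What we add is the direct
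equivalence of (1.4) with Definition 1.2, and the resulting proof of
Theorem 1.3. We do not know of an earlier appearance of either.

\section*{2. Preliminaries on non-crossing partitions}

\noindent{\bf 2.1 Cuts}\
For $0\leq k\leq n$, say that $\pi\in NC(n)$ {\em splits at $k$} if none
of its blocks meets both $\{1,\ldots,k\}$ and $\{k+1,\ldots,n\}$.
Applying (1.1) to each factor gives
\[
\varphi(y_1\cdots y_k)\,\varphi(y_{k+1}\cdots y_n)\ =\
\sum_{\pi\ \mathrm{splits\ at}\ k}\kappa_\pi(y_1,\ldots,y_n). \tag{2.1}
\]
A block is {\em outer} if no other block has elements both to its left
and to its right. The intervals $[\min V,\max V]$, for $V$ outer,
partition $\{1,\ldots,n\}$, and every block lies in one of them. Hence,
for $1\leq k\leq n$, the partition splits at $k-1$ exactly when $k$ is
the first element of an outer block, and it splits at $k$ exactly when
$k$ is the last element of an outer block.

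\head{2.2 Rotations}
If $\varphi$ is a trace, then
$\kappa_n(y_1,\ldots,y_n)=\kappa_n(y_2,\ldots,y_n,y_1)$. Indeed, write
(1.1) for both tuples. The left sides agree. Rotation permutes
$NC(n)\setminus\{1_n\}$, and by induction on $n$ it matches the terms
with $\pi\neq1_n$. So the terms with $\pi=1_n$ agree as well.

\head{2.3 The first block}
A partition in $NC(n)$ is specified by its block
$\{1=v_1<\cdots<v_s\}$ together with arbitrary non-crossing partitions
of the $s$ {\em gaps}, that is, of the (possibly empty) intervals of
points which follow $v_1,\ldots,v_s$. By (1.2), the $n$th coefficient of
$h\bstar\Zeta$ is $\sum_{\pi\in NC(n)}\prod_{V\in\pi}h_{|V|}$. Sorting
this sum by the first block gives the familiar functional equation
\cite{S1}: for series $h,H$ without constant term,
\[
H=h\bstar\Zeta\quad\Longleftrightarrow\quad H(z)=h\bigl(z(1+H(z))\bigr).
\tag{2.2}
\]
(The implication ``$\Leftarrow$'' holds because the equation determines
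the coefficients of $H$ recursively.) By (1.1), both statements hold for
$h=R(\mu_a)$ and $H=M(\mu_a)$.

\section*{3. The proof of Proposition 1.6}

We show that $R$-diagonality and (1.4) are both equivalent to the
condition
\[
\kappa_n(x_{i_1},\ldots,x_{i_n})=0\quad\mbox{whenever $n\geq1$ and }
i_1=i_n. \tag{3.1}
\]

An $R$-diagonal pair obviously satisfies (3.1). The converse follows
from 2.2, because every string which is not alternating has a rotation
with equal first and last entries, while the two alternating strings of
a given length are rotations of each other.

Now expand the two sides of (1.4) by (2.1). According to 2.1, a
partition $\pi$ occurs on the left once for each outer block $V$ with
$i_{\min V}=1$, and on the right once for each outer block $V$ with
$i_{\max V}=2$. Therefore the left side minus the right side equals
\[
\sum_{\pi\in NC(n)}\kappa_\pi(x_{i_1},\ldots,x_{i_n})
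\sum_{V\ \mathrm{outer\ in}\ \pi}e(V),\qquad
e(V)=\begin{cases}
\phantom{-}1 & \mbox{if } i_{\min V}=i_{\max V}=1,\\
-1 & \mbox{if } i_{\min V}=i_{\max V}=2,\\
\phantom{-}0 & \mbox{if } i_{\min V}\neq i_{\max V}.
\end{cases} \tag{3.2}
\]
If (3.1) holds, then a block with $e(V)\neq0$ contributes a zero factor
to $\kappa_\pi$. So every term of (3.2) vanishes, and (1.4) holds. If
(3.1) fails, choose a shortest string for which it fails. The same
reasoning removes all the terms with $\pi\neq1_n$, since their blocks
are shorter. What remains of (3.2) is
$\pm\kappa_n(x_{i_1},\ldots,x_{i_n})\neq0$, so (1.4) fails.\QED

\section*{4. The proof of Theorem 1.3}

By a {\em derivation} on a unital algebra $\B$ we mean a linear map
$\delta:\B\to\B\otimes\B$ which satisfies the Leibniz rule
\[
\delta(vw)\ =\ \delta(v)\,(1\otimes w)+(v\otimes1)\,\delta(w).
\]
In particular $\delta(1)=0$.

\head{4.1 Lemma}
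{\em Let $(\B,\psi)$ be a non-commutative probability space, generated
by free unital subalgebras $\B_1,\B_2$. Let $\delta$ be a derivation on
$\B$ with $\delta(\B_j)\subseteq\B_j\otimes\B_j$ for $j=1,2$. If
$(\psi\otimes\psi)\circ\delta$ vanishes on $\B_1$ and on $\B_2$, then it
vanishes on $\B$.}

\pf
The algebra $\B$ is spanned by $1$ and the reduced products
$c_1\cdots c_m$, and the hypothesis covers $m=1$. For $m\geq2$, the
Leibniz rule writes $\delta(c_1\cdots c_m)$ as a sum of tensors
\[
c_1\cdots c_{k-1}s\ \otimes\ t\,c_{k+1}\cdots c_m,
\]
with $s,t$ in the same subalgebra as $c_k$. If $k>1$, write
$s=(s-\psi(s)1)+\psi(s)1$. This makes $c_1\cdots c_{k-1}s$ a linear
combination of two reduced products, so $\psi$ vanishes on it. If $k=1$,
the same argument applies to $t\,c_2\cdots c_m$.\QED

\head{4.2 The conclusion of the proof}
Since $a_1,a_2,p_1,p_2$ may satisfy algebraic relations, we work in the
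algebra of non-commutative polynomials
$\B=\C\langle A_1,A_2,P_1,P_2\rangle$, with the trace
$\psi(Q)=\varphi(Q(a_1,a_2,p_1,p_2))$. The subalgebras
$\B_1=\C\langle A_1,A_2\rangle$ and $\B_2=\C\langle P_1,P_2\rangle$ are
free in $(\B,\psi)$. A derivation on $\B$ can be prescribed arbitrarily
on the four generators, and we take
\[
\delta(A_1)=1\otimes A_1,\qquad\delta(A_2)=-A_2\otimes1,\qquad
\delta(P_1)=\delta(P_2)=0.
\]
Suppose that $X_1,X_2\in\B$ satisfy
\[
\delta(X_1)=1\otimes X_1,\qquad\delta(X_2)=-X_2\otimes1, \tag{4.1}
\]
and let $x_1,x_2$ be their values in $\A$. Then
\[
\delta(X_{i_1}\cdots X_{i_n})=
\sum_{k:\,i_k=1}X_{i_1}\cdots X_{i_{k-1}}\otimes X_{i_k}\cdots X_{i_n}
-\sum_{k:\,i_k=2}X_{i_1}\cdots X_{i_k}\otimes X_{i_{k+1}}\cdots X_{i_n}.
\]
So Proposition 1.6 says that $(x_1,x_2)$ is $R$-diagonal if and only if
$(\psi\otimes\psi)\circ\delta$ vanishes on all monomials in $X_1,X_2$.

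Take first $(X_1,X_2)=(A_1,A_2)$. As $(a_1,a_2)$ is $R$-diagonal,
$(\psi\otimes\psi)\circ\delta$ vanishes on $\B_1$. It vanishes on $\B_2$
because $\delta$ does, and hence on all of $\B$ by Lemma 4.1. Take next
$(X_1,X_2)=(A_1P_1,P_2A_2)$. This pair satisfies (4.1) by the Leibniz
rule, and therefore $(a_1p_1,p_2a_2)$ is $R$-diagonal.\QED

\section*{5. The determining series}

It remains to prove Corollary 1.5. The next statement is Proposition 1.7
of \cite{NS}, obtained there from a bijection between the intervals of
$NC(n)$ and certain partitions in $NC(2n)$. We read it off from the
first block instead. Functional equations such as (5.1) are known; see
\cite[Section 4]{BD} for the operator-valued setting.

\head{5.1 Proposition}
{\em If $(x_1,x_2)$ is an $R$-diagonal pair in a tracial space, with
determining series $f$, then $f=R(\mu_{x_1x_2})\bstar\Moeb$.}

\pf
Write $M=M(\mu_{x_1x_2})$, $R=R(\mu_{x_1x_2})$ and
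$m_n=\varphi((x_1x_2)^n)=\varphi((x_2x_1)^n)$, with $m_0=1$. Expand
$m_n$ by (1.1), as a sum over $NC(2n)$, and sort by the first block.
That block carries an alternating string exactly when it has an even
number $2k$ of elements and all its $2k$ gaps have even length. In this
case it contributes $\alpha_k$, while the sum over the partitions of a
gap of length $2j$ contributes $m_j$. Thus
\[
m_n=\sum_{k=1}^n\alpha_k\sum_{j_1+\cdots+j_{2k}=n-k}
m_{j_1}\cdots m_{j_{2k}},
\qquad\mbox{that is,}\qquad M=f\bigl(z(1+M)^2\bigr). \tag{5.1}
\]
Put $w=z(1+M)$. By 2.3 we have $M=R(w)$, and (5.1) becomes
$R(w)=f\bigl(w(1+R(w))\bigr)$. The series $w=z+\cdots$ is invertible
under composition, so $R(z)=f\bigl(z(1+R(z))\bigr)$. By (2.2) this means
$R=f\bstar\Zeta$.\QED

\head{5.2 The proof of Corollary 1.5}
This last step is the same as in \cite{NS}. Since $\varphi$ is a trace,
$a_1p_1p_2a_2$ has the same moments as $(a_2a_1)(p_1p_2)$, and $a_2a_1$
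has the same moments as $a_1a_2$. Apply Proposition 5.1 to both
$R$-diagonal pairs, and (1.3) to the free elements $a_2a_1$ and
$p_1p_2$. As $\bstar$ is associative and commutative, we get
\[
g\ =\ R(\mu_{a_1p_1p_2a_2})\bstar\Moeb\ =\
R(\mu_{a_1a_2})\bstar R(\mu_{p_1p_2})\bstar\Moeb\ =\
f\bstar R(\mu_{p_1p_2}).\quad\mbox{\bf QED}
\]

\end{document}
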